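# Universal communication over modulo-additive channels: the exact redundancy against block codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much rate must a universal system with feedback give up in order to compete with the best block code, when the channel adds an unknown individual noise sequence to its input? Lomnitz and Feder showed that the loss vanishes as the transmission length $n$ grows, and bounded it in terms of $n$, the block length $k$ of the competitor and the alphabet size $q$. Here the minimax loss is determined up to a factor $1+o(1)$, uniformly in $k$. When $n\gg kq^k$ it amounts to $c_q q^k+\log^2 n/\log\log n$ bits in total, where $c_q$ is the maximum of $(\log\nu)/\nu$ over the primes $\nu$ dividing $q$. The transmission length needed for a loss of $\delta\log q$ bits per symbol is $\Theta(kq^{(1-\delta)k})$. One system that does not know $k$ is asymptotically optimal whenever $q^k>\log^6 n$, but no such system is optimal for all $k$. An exact expression for the iterated finite block capacity is also given.

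## I. Introduction

Consider the channel $\mathbf y=\mathbf x+\mathbf z$, where addition is modulo $q$ and $\mathbf z$ is arbitrary and unknown. Lomnitz and Feder [1] compared an adaptive system, which has feedback and common randomness, with a reference system that is designed for $\mathbf z$ but must repeat one block code of length $k$. The best reliable rate of the reference systems is the *iterated finite block (IFB) capacity* $C_{\rm IFB}$. They proved that $C_{\rm IFB}\le(1-\rho(\mathbf z))\log q$, where $\rho$ is the finite state compressibility [2], and that this rate is universally attainable. They also bounded the minimax redundancy $\Delta^*(n,k)$ after $n$ symbols, and the length $n^*(k,\delta)$ at which it falls to $\delta\log q$.

The table compares their bounds with the results of this paper.

| Quantity | Bounds in [1] | This paper |
|---|---|---|
| $\Delta^*$, fixed $k$ | $\Omega(1/n)$ and $O(\sqrt{\log n/n})$ | $\sim\dfrac{\log^2 n}{n\log\log n}$ |
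| $\Delta^*$, $\log^2n\ll q^k\ll n/k$ | $\Omega(q^k/n)$ and $O\big(\frac{q^k}{n}\log\frac{n}{q^k}+\sqrt{\log n/n}\big)$ | $\sim c_q\,q^k/n$ |
| $n^*$, large $k$ | between $kq^{(1-2\delta)k-1}$ and $kq^k$ | $\Theta(kq^{(1-\delta)k})$ |
| $C_{\rm IFB}$ | upper bound | exact expression |

Rate adaptation over individual noise sequences was studied by Shayevitz and Feder [3] and by Eswaran et al. [4]. Following [1], Misra and Weissman [5] enlarged the reference class to finite state systems, and Lomnitz and Feder treated channels with fading memory [6]. Their general framework [7] contains a Kraft-type condition on achievable rates and adaptive schemes with overhead of order $\sqrt{\log n/n}$. Merhav [8] recently gave an individual-sequence Fano inequality and a coding theorem without feedback. To the best of my knowledge, none of these works narrows the gaps in the table.

Sections II and III explain the results informally, and Section IV gives the definitions. Section V treats the capacity, Section VI the redundancy, and Section VII the remaining questions. The longer proofs are in the appendix.

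## II. Motivation

The upper bound of [1] replaces the reference code by the empirical entropy of the noise blocks. This leads to the regret of universal compression over $q^k$ letters [9], [10], about $\frac12q^k\log n$ bits for fixed $k$. The analogy is inaccurate in two opposite ways.

First, a block code meets the entropy bound only when its translates by the noise patterns tile the space. The universal system therefore needs to learn a set, and no probabilities. This is cheaper by a logarithmic factor.

Second, a decompressor knows how many bits it has been given. The receiver here must discover that number, although the channel may turn useless at any moment. This cost has no counterpart in compression, and it dominates when $k$ is small.

## III. Overview of the main results

The total loss is the sum of a learning cost and a detection cost.

The learning cost $\Psi(n,k)$ is a Shtarkov sum [9] formed from the rates of the best block codes. For long transmissions it is governed by the number of tilings of $\mathbb Z_q^k$. A code with $M$ words has at most $M^{q^k/M}$ tiling complements, and it has none unless $M$ divides $q^k$. This is the origin of $c_q$. The same extremal problem appears in the count of tiles of $\mathbb Z^d$ by Benjamini, Kozma and Tzalik [11].

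The detection cost arises as follows. If the last $\sigma$ blocks turn to pure noise, the reference loses about $\sigma\log n$ bits. The receiver must therefore know $\sigma$ to within a factor of about $\log n$. There are $\log n/\log\log n$ such scales. Each needs its own $\log n$ bits of redundancy, because the error probability has to be near $1/n$.

The matching systems use the repeated rateless coding of [1], with frames of varying size. In one system the frame size is the remaining time multiplied by a slowly growing rate. In the other it is almost all that the remaining time is expected to carry.

## IV. Channel model and definitions

### A. Notation

The alphabet is $\mathcal X=\mathbb Z_q$ with $q\ge2$ fixed, and implied constants may depend on $q$. Logarithms are in base 2. The binary entropy is $h_b$ and the binary divergence is $d(\cdot\|\cdot)$. Throughout,
$$m=q^k,\qquad \kappa=\log m,\qquad l=\lceil n/k\rceil,\qquad \lambda=\log n .$$
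The empirical distribution of the first $b$ noise blocks of length $k$ is $\hat P_{b,k}$.

### B. IFB capacity

The definitions in this subsection and the next are those of [1]. A reference code consists of maps $E:\{1,\dots,M\}\to\mathcal X^k$ and $D:\mathcal X^k\to\{1,\dots,M\}$, and has rate $\frac1k\log M$. Its error probability $\epsilon$ is averaged over uniform messages and over $b$ blocks.

Let $A_w=D^{-1}(w)-E(w)$ be the set of noise patterns under which message $w$ is decoded correctly. Then
$$\frac1M\sum_w\frac{|A_w|}{m}=\frac1M,\qquad \frac1M\sum_w\hat P_{b,k}(A_w)=1-\epsilon. \tag{1}$$

A rate $R$ is IFB achievable if for every $\epsilon>0$ there is $k$ such that, for all large $b$, some code of length $k$ and rate at least $R$ has error probability at most $\epsilon$. The supremum of these rates is $C_{\rm IFB}$.

### C. Competitive universality and redundancy

An adaptive system $U$ has causal feedback and common randomness $S$. Its message $\mathbf w$ is an infinite string of fair bits. After $n$ symbols the receiver outputs a finite string $\hat{\mathbf w}$, and errs if this is not a prefix of $\mathbf w$. The system specifies a number $\epsilon_U$ and rates $R_U(\mathbf z)\ge0$. For every $\mathbf z$, with probability at least $1-\epsilon_U$, there must be no error and $|\hat{\mathbf w}|\ge nR_U(\mathbf z)$. The effective rate is
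$$R_U^*=(1-\epsilon_U)R_U-h_b(\epsilon_U)/n.$$

The reference is run over $l$ blocks, with the most favorable noise after time $n$. Its effective number of bits is
$$T(\mathbf z^n)=\frac nk\max_{\mathbf z_{n+1}^{kl}}r(\mathbf z^{kl}),\qquad r(\mathbf z^{kl})=\max_{E,D}\big[(1-\epsilon)\log M-h_b(\epsilon)\big]. \tag{2}$$
The choice $M=1$ and Fano's inequality give $0\le r\le\kappa-H(\hat P_{l,k})$, as in [1]. The minimax redundancy is
$$\Delta^*(n,k)=\frac1n\inf_U\mathcal R(U,k),\qquad \mathcal R(U,k)=\max_{\mathbf z^n}\big[T(\mathbf z^n)-nR_U^*(\mathbf z^n)\big]. \tag{3}$$

The converses below allow unlimited feedback. The systems constructed need only binary stop signals.

## V. The IFB capacity of the modulo-additive channel

Let $S_\epsilon(b,k)$ be the least size of a set $A\subseteq\mathcal X^k$ with $\hat P_{b,k}(A)\ge1-\epsilon$.

**Theorem 1.** *For every infinite noise sequence, $C_{\rm IFB}=\log q-\overline H(\mathbf z)$, where*
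$$\overline H(\mathbf z)=\sup_{0<\epsilon<1}\ \inf_k\ \limsup_{b\to\infty}\frac1k\log S_\epsilon(b,k).$$

Thus the capacity is set by fixed-rate compression of the noise, whereas $\rho$ measures variable-rate compression. The formula is an individual-sequence counterpart of the Verdú–Han formula [12], and $\overline H$ is akin to Ziv's fixed-rate complexity [13]. The proof is in Appendix A.

## VI. The redundancy of the universal system

### A. The minimax redundancy

Define
$$\Psi(n,k)=\log\Big(q^{-n}\sum_{\mathbf z\in\mathcal X^n}2^{T(\mathbf z)}\Big),\qquad c_q=\max_{\nu\mid q,\ \nu\text{ prime}}\frac{\log\nu}{\nu}.$$

**Theorem 2.** *As $n\to\infty$, uniformly in $1\le k\le n$,*
$$n\Delta^*(n,k)=(1+o(1))\Big(\Psi(n,k)+\frac{\log^2n}{\log\log n}\Big). \tag{4}$$
*In particular,*
$$\Delta^*(n,k)=\begin{cases}(1+o(1))\,\dfrac1k\log\dfrac ml, & l/m\to0,\\[2mm] \Theta(1/k), & l/m=\Theta(1),\\[1mm] (1+o(1))\,\dfrac1n\Big(c_q\,q^k+\dfrac{\log^2n}{\log\log n}\Big), & l/m\to\infty.\end{cases}$$

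Definition (3) lets the system depend on $k$. The next theorem shows when this matters.

**Theorem 3.** *There are systems $U_n$, independent of $k$, with $\epsilon_U=1/n$ and $O(\lambda^4)$ stop signals, such that uniformly in $k\le n$*
$$\mathcal R(U_n,k)\le\Psi+O(n/\lambda^3)\qquad\text{and}\qquad \mathcal R(U_n,k)\le(1+o(1))\Psi+O(\lambda^5). \tag{5}$$
*Conversely, if systems $U_n$ satisfy $\mathcal R(U_n,k')\le n^{2/3}$ for $k'=\lfloor\frac12\log_qn\rfloor$, then $\mathcal R(U_n,k)=\Omega(\lambda^2)$ for every $k$.*

The optimum at $k'$ is $\Theta(\sqrt n)$. Hence no single system is within a constant factor of the optimum at both $k=1$ and $k=k'$.

**Corollary 3.1.** *Fix $0<\delta<1$, and let $n^*(k,\delta)$ be the least $n$ with $\Delta^*(n,k)\le\delta\log q$. As $k\to\infty$,*
$$\frac1{eq}-o(1)\le\frac{n^*(k,\delta)}{k\,q^{(1-\delta)k}}\le e+o(1).$$

The corollary and the following estimates are proven in Appendix C.

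**Lemma 1.** *For all $n$ and $k$,*

(a) $\ \frac nk\log\frac{m}{eql}\le\Psi\le\frac nk\min\big\{\kappa,\ \log\frac{e(m+l)}{l}+\frac\kappa l\big\}$;

(b) $\ \Psi\ge c_qm(1-e^{-l/m})-\log q$.

*Moreover,*

(c) $\ \Psi\le(c_q+o(1))m+O(\lambda)$ *as* $l/m\to\infty$.

Part (b) for $k\le\lambda^2$, and part (a) for $k>\lambda^2$, give
$$\Psi=\Omega\big(\min\{m,\,n/\lambda^2\}\big)\qquad\text{when } m>\lambda^6. \tag{6}$$
The three cases of Theorem 2 follow from (4), (6) and Lemma 1. In the first case, the upper bound uses $\kappa/l\le\log q$ if $l\ge k$, and $\kappa\sim\log(m/l)$ if $l<k$.

### B. Lower bound (reverse part)

Fix $U$, include all its randomness in $S$, and write $\mathcal R=\mathcal R(U,k)$ and $\epsilon=\epsilon_U$. Note that $nR_U\ge T-\mathcal R$. Under i.i.d. uniform noise, the output is uniform and independent of $(\mathbf w,S)$. Then $\hat{\mathbf w}$ is independent of $\mathbf w$, and so
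$$\mathbb E_{\rm unif}\big[2^{|\hat{\mathbf w}|}\,\mathrm{Ind}(\text{no error})\big]=1. \tag{7}$$

**Lemma 2.** *$\mathcal R\ge\Psi$ and $\epsilon\le\mathcal R/n$.*

*Proof.* The case $\epsilon=1$ is trivial. By (7), $q^{-n}\sum_{\mathbf z}(1-\epsilon)2^{nR_U(\mathbf z)}\le1$. Since $h_b(\epsilon)\ge-(1-\epsilon)\log(1-\epsilon)$,
$$2^{T-\mathcal R}\le2^{nR_U^*}\le\big((1-\epsilon)2^{nR_U}\big)^{1-\epsilon}.$$
Averaging over $\mathbf z$ and using Jensen's inequality gives $\mathcal R\ge\Psi$. At $\mathbf z=\mathbf 0$, one has $T=n\log q$ and $(1-\epsilon)2^{nR_U}\le q^n$. Hence $\mathcal R\ge\epsilon n\log q$. $\square$

The next lemma adds the cost of detection to Fano's inequality.

**Lemma 3.** *Let $\mathbf Z^n$ be a random noise sequence, and let $\mathbb P_t$ describe the experiment whose noise follows $\mathbf Z$ up to time $t$ and is i.i.d. uniform afterwards. Let $t_0<\dots<t_I\le n$ and*
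$$v_i=\lambda+\log\max_{\mathbf z}q^{t_{i-1}}\Pr(\mathbf Z^{t_{i-1}}=\mathbf z),\qquad 1\le i\le I.$$
*Suppose that $n\ge2$, $\epsilon\le\frac12$, and $nR_U\ge v_i$ for every noise sequence possible under $\mathbb P_{t_i}$. Then*
$$\min_{\mathbf z\in\operatorname{supp}\mathbf Z}nR_U^*(\mathbf z)\le n\log q-H(\mathbf Z^n)-I\Big[(1-\epsilon)\log\frac1{\epsilon+1/n}-1\Big].$$

*Proof.* Under the noise $\mathbf Z$, let $\beta_t=\log q-H(Y_t|\mathbf Y^{t-1},S)\ge0$. Given $(\mathbf w,S)$, the map from noise to output is a bijection. By Fano's inequality, the left side is therefore at most
$$H(\mathbf Y^n|S)-H(\mathbf Y^n|\mathbf w,S)=n\log q-H(\mathbf Z^n)-\sum_t\beta_t.$$

By the chain rule, $\sum_{t_{i-1}<t\le t_i}\beta_t$ is the divergence of the law of $(S,\mathbf Y^n)$ under $\mathbb P_{t_i}$ from its law under $\mathbb P_{t_{i-1}}$. Consider the event $\{|\hat{\mathbf w}|\ge v_i\}$. Under $\mathbb P_{t_i}$ its probability is at least $1-\epsilon$. Under $\mathbb P_{t_{i-1}}$ the noise has density at most $2^{v_i}/n$ with respect to uniform noise. By (7), the event then occurs without error with probability at most $1/n$, so its probability is at most $\epsilon+1/n$. Data processing and $d(x\|y)\ge x\log(1/y)-1$ complete the proof. $\square$

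The test channel is a variant of the one in [1]. Let the prime $\nu$ attain $c_q$, and let $\mathcal C$ be a subgroup of $\mathcal X^k$ of order $\nu$. Choose one representative of each coset, independently and uniformly. Then draw the noise blocks i.i.d. uniformly from these representatives. The code $\mathcal C$ has no errors, so $T\ge\frac nk\log\nu$.

Each block contributes entropy $\log(m/\nu)$ through its coset, and a further $\log\nu$ if the coset is new. The mean number of cosets visited is at least $\frac m\nu(1-e^{-l/m})$. Since $n\log q-H(\mathbf Z^n)\le kl\log q-H(\mathbf Z^{kl})$, it follows that
$$\tfrac nk\log\nu-\big(n\log q-H(\mathbf Z^n)\big)\ge c_qm(1-e^{-l/m})-\log q. \tag{8}$$

One more estimate is needed. Suppose a code with $M$ words is error free on all but $\sigma$ blocks, where $3\le\sigma\le l/2$. Since $T\ge(l-1)r$ and $l\,h_b(\sigma/l)\le\sigma\log(el/\sigma)\le\sigma\lambda$,
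$$T\ge(l-1-\sigma)\log M-\sigma\lambda. \tag{9}$$

*Lower bound of Theorem 2.* For $m>\lambda^6$ it follows from Lemma 2 and (6). Let $m\le\lambda^6$. One may assume $\mathcal R\le\lambda^7$, so that $\epsilon\le\lambda^7/n$. Apply Lemma 3 to the test channel with
$$t_i=k(l-\sigma_i),\qquad\sigma_i=\lceil\lambda^7\rceil\lceil4\lambda\rceil^{I-i},$$
where $I$ is the largest integer for which $\sigma_0\le l/2$. Then $I\sim\lambda/\log\lambda$ and $v_i\le\lambda+(l-\sigma_{i-1})\log\nu$. Under $\mathbb P_{t_i}$, (9) gives
$$nR_U\ge(l-1-\sigma_i)\log\nu-\sigma_i\lambda-\lambda^7\ge v_i.$$
Lemma 3 and (8) yield $\mathcal R\ge(1-o(1))(c_qm+\lambda^2/\log\lambda)$. By Lemma 1(c), this is the lower bound in (4). $\square$

*Converse of Theorem 3.* Here $\epsilon\le n^{-1/3}$. Take $\mathbf Z=\mathbf 0$ and $t_i=n-\sigma_i$ with $\sigma_i=\lceil n^{2/3}\rceil\gamma^{I-i}$, where $\gamma$ is a constant integer and $I$ is maximal subject to $\sigma_0\le n/4$. Under $\mathbb P_{t_i}$, uncoded transmission with block length $k'$ fails on at most $\sigma_i/k'+2$ blocks. As $\lambda/k'=O(1)$, (9) gives $nR_U\ge n\log q-O(\sigma_i)$. For large $\gamma$ this exceeds $v_i=\lambda+(n-\sigma_{i-1})\log q$. Since $I=\Omega(\lambda)$, Lemma 3 gives $nR_U^*(\mathbf 0)\le n\log q-\Omega(\lambda^2)$. But $T(\mathbf 0)=n\log q$ for every $k$. $\square$

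### C. Upper bound (direct part)

**1) From codes to sets.** The reference code is first replaced by a set with a short description. The proof is in Appendix B.

**Lemma 4.** *For every $\eta>0$ there is $\mu(\eta)$ with the following property. For each $k$ there is a function $c(A)\le m+2$ on the nonempty proper subsets of $\mathcal X^k$, with $\sum_A2^{-c(A)}\le1$, such that whenever $l\ge\mu m$ and $r=r(\mathbf z^{kl})>0$, some $A$ satisfies*
$$lr\le l\,d(p\|a)-c(A)-\Sigma+(c_q+\eta)m+O(\kappa). \tag{10}$$
*Here $a=|A|/m\le\frac23$, $\ p=\hat P_{l,k}(A)\ge a$, and $\Sigma=l(1-p)/(2m)$. The implied constant depends only on $q$.*

**2) Rateless frames.** For a law $P$ of full support on noise sequences, define
$$N_P(t,t')=\log\big[q^{t'-t}P(\mathbf z_{t+1}^{t'}|\mathbf z^t)\big].$$
This quantity is additive over adjacent intervals and grows by at most $\log q$ per symbol.

Frame $j$ begins after time $t_{j-1}$, with $t_0=0$. It carries the next $K_j$ message bits, using a fresh codebook of i.i.d. uniform words. The size $K_j$, and a list of laws for the frame, are functions of the earlier stopping times.

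Each codeword, together with the earlier decisions, gives the receiver a hypothesis on the noise. At a permitted time $t\le n$, the receiver decodes and signals a stop if some hypothesis and some listed law satisfy
$$N_P(t_{j-1},t)\ge K_j+\theta. \tag{11}$$
Here $\theta=\log(nJ_0L_0)$, where $J_0$ bounds the number of frames begun and $L_0$ bounds the list size. This is the scheme of [1], with a threshold analysis as in [14].

Let $J$ be the number of completed frames. Put $B_j=K_1+\dots+K_j$, $B=B_J$ and $K=K_{J+1}$.

**Lemma 5.** *With probability at least $1-1/n$, no wrong codeword satisfies (11). In that event the stopping times are determined by $\mathbf z$, and the $B$ bits are correct. Hence one may take $\epsilon_U=1/n$ and $nR_U^*\ge B-O(1)$. Furthermore:*

(i) *A completed frame lasts at least $K_j/\log q$ symbols.*

(ii) *Set $t_{J+1}=kl$, extend the noise arbitrarily, and suppose all multiples of $k$ are permitted times. Then every law listed in frame $j\le J+1$ satisfies $N_P(t_{j-1},t_j)\le K_j+\theta+\kappa$. If all times are permitted and $t_{J+1}=n$, then $\kappa$ may be replaced by $\log q$.*

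*Proof.* Given correct earlier decisions, a wrong codeword yields i.i.d. uniform hypothesized noise. Then $2^{N_P}$ is a nonnegative martingale of mean one. By Ville's maximal inequality, it ever reaches $2^{K_j+\theta}$ with probability at most $2^{-K_j-\theta}$. A union bound over codewords, laws and frames gives $1/n$.

Claim (i) follows from the growth bound on $N_P$. For (ii), the threshold had not been reached at the last permitted time before $t_j$, or at the start of the frame. At most $k$ symbols, or one symbol in the second case, follow that time. $\square$

**3) The decoding laws.** Define $P_{k,i}$ as follows. The first $i$ blocks are uniform. Draw $A$ with probability proportional to $2^{-c(A)}$, and draw $\vartheta$ uniformly from $[0,1]$. Given these, later blocks are i.i.d., uniform on $A$ with probability $\vartheta$ and uniform on its complement otherwise.

Suppose a fraction $p'$ of the next $u\le l$ blocks lies in $A$. The identity $\int_0^1\vartheta^x(1-\vartheta)^{u-x}d\vartheta=1/[(u+1)\binom ux]$ gives
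$$N_{P_{k,i}}(0,k(i+u))\ge u\,d(p'\|a)-c(A)-\log(l+1). \tag{12}$$

**4) Two schedules.** The first schedule does not depend on $k$. All times are permitted, and
$$K_j=\big\lceil2^{j/\Lambda}s_{j-1}/n\big\rceil,\qquad s_j=n-t_j,\qquad\Lambda=\lceil\lambda^3\rceil. \tag{13}$$
Every list contains $P_{k,i}$ for all $k\le\lambda$ and $0\le i<n$. These use $\eta=\eta_n\to0$, chosen so slowly that $\mu(\eta_n)\le\lambda$. Every list also contains the laws $P_k^*(\mathbf z)=q^{-n}2^{T(\mathbf z)-\Psi(n,k)}$ for $k\le n$. By Lemma 5(i), a completed frame has $2^{j/\Lambda}\le n\log q$. Thus one may take $J_0=O(\lambda^4)$ and $\theta=O(\lambda)$.

**Lemma 6.** *This system satisfies $\mathcal R\le\Psi+O(n/\lambda^3)$ for all $k\le n$. If $m\le n/\lambda^2$, it satisfies $\mathcal R\le(c_q+o(1))m+O(\lambda^5)$.*

The second schedule is for $m\le\lambda^6$. Fix $0<\eta<\frac14$ and put
$$L=\lambda^{1-\eta},\qquad\zeta=\lambda^{2\eta-1},\qquad\alpha=\lambda^{-\eta/2}.$$
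The permitted times are the multiples of $k$. With $u_j=l-t_j/k$ blocks remaining, set $K_1=\lceil l/\lambda^7\rceil$ and
$$K_{j+1}=\Big\lceil\gamma_j\,\frac{u_jB_j}{l}\Big\rceil,\qquad\gamma_j=\begin{cases}1-\zeta,&\lambda^{12}\le u_j\le2^{-L}l,\\ \alpha,&\text{otherwise.}\end{cases} \tag{14}$$
The list of frame $j+1$ consists of $P_{k,0}$ and $P_{k,l-u_j}$. For large $n$ and $j\ge1$, Lemma 5(i) shows that a completed frame $j+1$ lasts at least $\alpha u_j/(\kappa\lambda^7)\ge u_j/\lambda^8$ blocks. Thus one may take $J_0=\lambda^9$, and $\theta=\lambda+O(\log\lambda)$.

**Lemma 7.** *Uniformly in $m\le\lambda^6$, this system satisfies*
$$\mathcal R\le(c_q+\eta+o(1))\,m+\frac{1+o(1)}{1-2\eta}\cdot\frac{\lambda^2}{\log\lambda}.$$

Lemmas 6 and 7 are proven in Appendices D–F.

*Completion of Theorems 2 and 3.* If $m\le n/\lambda^2$, then $l/m\ge\lambda$, and Lemma 1(b) gives $c_qm\le(1+o(1))\Psi+O(1)$. If $m>n/\lambda^2$, then $n/\lambda^3=o(\Psi)$ by (6). Lemma 6 therefore gives (5). For $m>\lambda^6$, (5) and (6) give the upper bound in (4). For $m\le\lambda^6$, it follows from Lemma 7, since $\eta$ is arbitrary. $\square$

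## VII. Discussion and extensions

**The finite state rate.** The first schedule delivers $N_P(0,n)-O(n/\lambda^3)$ bits for any law $P$ kept in its list (Appendix E). Adding the Krichevsky–Trofimov mixture used in [1] therefore preserves the rate $(1-\rho(\mathbf z))\log q$, by the block-entropy characterization of $\rho$ in [5].

**The error criterion.** The term $\log^2n/\log\log n$ relies on the convention of [1] that one $\epsilon_U$ covers all noise sequences and is charged to the rate. A different charge for errors could change this term.

**What remains open.** When $l/m=\Theta(1)$, formula (4) is asymptotically exact, but $\Psi$ has been evaluated only up to a constant factor. A constant factor also remains in Corollary 3.1. For systems that must serve all $k$, the loss at fixed $k$ lies between order $\log^2n$ and order $\log^5n$. No attempt was made to reduce the decoding complexity or the common randomness.

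## VIII. Conclusion

The minimax redundancy against iterated block codes was determined asymptotically for all block lengths. It is the sum of the cost of learning which code is best and the cost of detecting how much has been delivered. The first fixes the transmission length required for universality at $\Theta(kq^{(1-\delta)k})$. The second fixes the convergence rate for each fixed $k$ at $\log^2n/(n\log\log n)$.

## Appendix

### A. Proof of Theorem 1

Let $R$ be achievable, and fix $\epsilon\in(0,1)$ and an integer $j$. Take codes of length $k$ and error probability $\epsilon/(2j)$, and use each $j$ times in succession. For all large $b$, this gives a code of length $jk$, rate at least $R$ and error probability at most $\epsilon/2$. By (1), some message of this code satisfies
$$\frac{M|A_w|}{q^{jk}}+\frac2\epsilon\big(1-\hat P_{b,jk}(A_w)\big)\le2.$$
Hence $\frac1{jk}\log S_\epsilon(b,jk)\le\log q-R+1/j$. Since $j$ and $\epsilon$ are arbitrary, $R\le\log q-\overline H$.

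Conversely, let $0<R<R'<\log q-\overline H$ and $\epsilon\in(0,1)$. Choose $j$ with $2^{-j(R'-R)}\le\epsilon/2$. There is $k$ such that, for all large $b$, some $A\subseteq\mathcal X^k$ has $|A|\le q^k2^{-kR'}$ and $\hat P_{jb,k}(A)\ge1-\epsilon/(2j)$. Then $\hat P_{b,jk}(A^j)\ge1-\epsilon/2$.

Draw $M=\lceil2^{jkR}\rceil$ independent uniform codewords of length $jk$. Decode to a codeword whose difference from the output lies in $A^j$. The mean error probability is at most $\epsilon/2+(M-1)2^{-jkR'}\le\epsilon$, so a suitable code exists. $\square$

### B. Proof of Lemma 4

*Preliminaries.* Codes with $M>m$ are not needed in (2). Indeed, write $x=1-\epsilon$ and $y=xM$, so that the objective is $x\log y+(1-x)\log(1-x)$. Keeping $m$ messages that include all outputs of the decoder leaves $y$ unchanged and does not decrease $x$. For fixed $y$, the objective is convex in $x$ and vanishes at $x=0$. A positive value therefore cannot decrease.

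Take an optimal code. Since $r>0$, it has $2\le M\le m$ and $1-\epsilon>1/M$. Put $\hat P=\hat P_{l,k}$ and
$$F(p,a)=d(p\|a)-\frac{1-p}{2m}.$$
This function is jointly convex, and increasing in $p$ for $p\ge a$. For $a\ge1/m$, the inequality $\log\frac1{1-a}\ge a$ gives
$$F(p,a)\ge p\log\tfrac1a-h_b(p)+\tfrac12(1-p)a.$$
In particular, $F(1-\epsilon,1/M)\ge r+\epsilon/(2M)$. The goal is a set with $lF(p,a)-c(A)\ge lr-(c_q+\eta)m-O(\kappa)$.

Choose the following constants in order:

- $M_0\ge2$ with $h_b(1/M_0)\le c_q$;
- $0<\xi\le\min\{1/6,q^{-M_0}\}$ with $h_b(\xi)+\xi\le\eta$;
- $0<\epsilon_0\le1/(3M_0)$ with $M_0\epsilon_0\log(2M_0)+h_b(M_0\epsilon_0)\le0.4\xi$;
- $\mu=\max\{2M_0/\epsilon_0,1/\xi\}$.

Three families of sets are used: all sets, the sets of size at most $\lceil m/M_0\rceil$, and a family $\mathcal F$ defined in Case 3. Let $c(A)$ be 2 plus the logarithm of the size of the smallest family containing $A$. Then $c(A)\le m+2$ and $\sum2^{-c(A)}\le1$.

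*Case 1: $M\ge M_0$ or $\epsilon\ge\epsilon_0$.* Let $\mathcal L(j)$ be the $\hat P$-mass of the $j$ most frequent blocks, interpolated linearly between integers. It is concave, so (1) gives $\mathcal L(m/M)\ge1-\epsilon$. By monotonicity and convexity of $F$, for one of $j=\lfloor m/M\rfloor$ and $j=\lceil m/M\rceil$, the set $A$ of the $j$ most frequent blocks has
$$F(p,a)\ge r+\epsilon/(2M).$$
It also has $p\ge a$ and $1/m\le a\le2/3$. If $M\ge M_0$, then $c(A)\le mh_b(1/M_0)+O(\kappa)\le c_qm+O(\kappa)$. Otherwise $l\epsilon/(2M)\ge m\ge c(A)-2$. Either way the goal is met.

In the remaining cases $M<M_0$ and $\epsilon<\epsilon_0$. Put $A^*=\bigcap_wA_w$. By (1), $\hat P(A^*)\ge1-M_0\epsilon_0\ge2/3$. The sets $A^*+E(w)$ lie in distinct decoding regions. Writing $\mathcal C$ for the set of codewords, it follows that the translates $x+\mathcal C$, $x\in A^*$, are disjoint and have $M$ points each. Let $Q$ be the set they leave uncovered.

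*Case 2: $|Q|\ge\xi m$.* Take $A=A^*$, so that $a\le(1-\xi)/M$. By the choice of $\epsilon_0$,
$$F(p,a)\ge p\log\frac{M}{1-\xi}-h_b(p)\ge\log M+\xi\ge r+\xi.$$
As $l\xi\ge m$, the goal is met.

*Case 3: $|Q|<\xi m$.* The differences of the codewords generate a subgroup of order at most $q^{M-1}\le1/\xi$. It has more than $|Q|$ cosets, so one coset misses $Q$. Each translate of $\mathcal C$ lies within a single coset, so this coset is a disjoint union of translates. Therefore $M$ divides $q^k$. The sum of the prime factors of $M$, with multiplicity, is at most $M$. Hence $(\log M)/M\le c_q$.

By (1) and convexity, some $A=A_w$ has $F(p,a)\ge r$. It contains $A^*$, and $(A_w\setminus A^*)+E(w)\subseteq Q$. Thus $a\le1/M+\xi\le2/3\le p$.

Let $\mathcal F$ consist of all sets that can arise in this way. They are counted as follows.

- There are $2^{O(\kappa)}$ choices of the codewords and of $w$.
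- There are at most $2^{mh_b(\xi)}$ choices of $Q$.
- Given these, there are at most $M^{m/M}\le2^{c_qm}$ choices of $A^*$. To see this, repeatedly take the first point outside $Q$ that is not yet covered. Only $M$ translates of $\mathcal C$ contain it, and there are at most $m/M$ steps.
- There are at most $2^{\xi m}$ choices of $A_w\setminus A^*$.

Hence $c(A)\le(c_q+\eta)m+O(\kappa)$. $\square$

### C. Proof of Lemma 1 and Corollary 3.1

(a) The lower bound is trivial for $l>m$, since $\Psi\ge0$. Otherwise choose $j\le k$ with $l\le q^j<ql$. Consider the code of [1] that sends $j$ zeros followed by $k-j$ message symbols. It has more than $m/(ql)$ words, and has no errors if the $l$ noise blocks have distinct prefixes of length $j$. The fraction of such noise sequences is at least $l!/l^l\ge e^{1-l}\ge e^{-n/k}$. At least this fraction of the sequences $\mathbf z^n$ has such an extension, which proves the bound.

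The first upper bound follows from $r\le\kappa$. For the second, use $r\le\kappa-H(\hat P_{l,k})$ and replace the maximum over extensions by a sum. A type class has at most $2^{lH(\hat P_{l,k})}$ members, so Jensen's inequality gives
$$2^\Psi\le\Big(q^{kl-n}\binom{m+l-1}{l}\Big)^{n/(kl)}\le\Big(m\,\big(e(m+l)/l\big)^l\Big)^{n/(kl)}.$$

(b) For any random $\mathbf Z$, Jensen's inequality gives $\Psi\ge\mathbb E\,T(\mathbf Z)-(n\log q-H(\mathbf Z^n))$. Apply (8).

(c) If $T>0$, then (10) and (12) give $T\le N_{P_{k,0}}(0,n)+(c_q+\eta)m+O(\lambda)$. The function $2^{N_{P_{k,0}}(0,n)}$ has mean one under uniform noise, and $\eta$ is arbitrary. $\square$

For the corollary, suppose $\Delta^*\le\delta\log q$. Lemma 2 and part (a) give $l\ge m^{1-\delta}/(eq)$, and $n\ge k(l-1)$. In the other direction, take $n=k\lceil Cm^{1-\delta}\rceil$ with a constant $C>e$. Then $k=O(\lambda)$, and (5) with part (a) gives $k\Delta^*\le\delta\kappa+\log(e/C)+o(1)$. This is below $\delta\kappa$ for large $k$. $\square$

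### D. Inequalities common to both schedules

Fix the noise and its most favorable extension. If $r=0$ there is nothing to prove. Otherwise take $A,a,p,\Sigma$ from Lemma 4, and work in the event of Lemma 5. Define
$$G=l\,d(p\|a)-c(A)-B,\qquad V=(J+1)(\theta+\kappa)+\log(l+1),\qquad V'=V+m+2.$$
Since $T\le lr$, (10) gives
$$T-nR_U^*\le G-\Sigma+(c_q+\eta)m+O(\kappa). \tag{15}$$

Give a block the score $\log\frac pa$ if it lies in $A$, and $\log\frac{1-p}{1-a}$ otherwise. Scores are at most $\kappa$. If a fraction $p'$ of $u$ blocks lies in $A$, their total score is $u[d(p'\|a)-d(p'\|p)]$.

Consider the last $u_j=l-\lceil t_j/k\rceil$ blocks. Let $p_j$ be the fraction of them in $A$, and let $\Phi_j$ be their total score. Thus $\Phi_0=l\,d(p\|a)$. Apply (12) and Lemma 5(ii) to $P_{k,0}$, first on all blocks and then on the first $l-u_j$ blocks. This gives, for $0\le j\le J$,
$$G\le K+V,\qquad G\le\Phi_j-(B-B_j)+V. \tag{16}$$
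If $P_{k,l-u_j}$ is listed in frames $j+1,\dots,J+1$, the same argument applied to that law gives
$$u_j\,d(p_j\|a)\le B-B_j+K+V'. \tag{17}$$
This holds for every $j$ in the first schedule, and for $j=J$ in the second.

The standard comparison of divergence with Hellinger distance [15] is also needed. It follows from
$$(\sqrt x-1)^2\le x\ln x-x+1\le(2+\max\{\ln x,0\})(\sqrt x-1)^2.$$
Recall that $a,1-a\ge1/m$. Suppose $p'$ is joined to $a$ by a chain of $i$ steps, each having divergence at most $Y$ in one of the two orders. The triangle inequality for the Hellinger distance then gives
$$d(p'\|a)\le i^2(2+\kappa)Y. \tag{18}$$

### E. Proof of Lemma 6

If $K>2$, then (13) gives $J\ge\Lambda$, and each of the last $\Lambda$ completed frames satisfies
$$K_i\ge\frac{K-1}{2}\cdot\frac{s_{i-1}}{s_J}. \tag{19}$$
As $B\le n\log q$, it follows that $K=O(n/\Lambda)$ in all cases. By Lemma 5(ii), every listed law has
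$$N_P(0,n)\le B+K+O(\lambda^5)\le B+O(n/\lambda^3).$$
Taking $P=P_k^*$, for which $N_P(0,n)=T-\Psi$, proves the first claim.

Now let $m\le n/\lambda^2$. Then $\kappa\le\lambda$, $l/m\ge\lambda$ and $V=O(\lambda^5)$. By (15), it suffices to prove that
$$G\le V+V'/\sqrt\lambda+4\lambda.$$
Suppose this fails. By (16), $K>V'/\sqrt\lambda+4\lambda$ and $\Phi_j>B-B_j+4\lambda$ for every $j\le J$. In particular $u_J\ge2$. Since $|u_j-s_j/k|<1$, each $u_j$ is within a factor of 2 of $s_j/k$.

Put $Y=(K+V')/u_J$. By (17), $d(p_J\|a)\le Y$, and for every $j$,
$$u_j\,d(p_j\|p)=u_j\,d(p_j\|a)-\Phi_j\le K+V'.$$
Hence $d(p_j\|p)\le Y$. Apply (18) to the chain $p_j,p,p_J,a$. For every $j$,
$$B-B_j<\Phi_j\le u_j\,d(p_j\|a)\le9(2+\kappa)\,u_jY=O(\lambda^{3/2})\,K\,s_j/s_J. \tag{20}$$

On the other hand, the last $\Lambda$ completed frames contain $\lceil\lambda\rceil+1$ disjoint runs of $\Omega(\lambda^2)$ consecutive frames. The remaining time stays between $1$ and $n$, so in one run it falls by at most a factor of 2. If this run begins with frame $j+1$, then (19) gives $B-B_j=\Omega(\lambda^2)Ks_j/s_J$. For large $n$ this contradicts (20). $\square$

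### F. Proof of Lemma 7

Here $\kappa=O(\log\lambda)$ and $V'=O(\lambda^{10})$. Put $g=\log(1/a)$, so that $\frac12\le g\le\kappa$. By (15), one may assume $G>\Sigma$. Then
$$B<l\,d(p\|a)\le lg. \tag{21}$$

*The first frame is completed.* Otherwise (16) gives $l\,d(p\|a)\le K_1+V'\le2l/\lambda^7$. Since $l\,d(p\|a)>\Sigma$, this forces $1-p\le4/\lambda$. But then $d(p\|a)\ge pg-h_b(p)\ge\frac14$, a contradiction.

*The unfinished frame costs little.* Suppose $\Phi_J>\Sigma/2$. By (17),
$$d(p_J\|p)<d(p_J\|a)\le(K+V')/u_J.$$

If $\gamma_J=\alpha$, apply (18) to the chain $p,p_J,a$. With (14) and (21) this gives
$$K-1\le\alpha u_J\,d(p\|a)\le4\alpha(2+\kappa)(K+V').$$
As $\alpha\kappa\to0$, it follows that $K=o(V')$.

If $\gamma_J=1-\zeta$, then $\Sigma/2<\kappa u_J\le\kappa2^{-L}l$, so $1-p\le4m\kappa2^{-L}$. For large $n$, blocks outside $A$ therefore score at most $-L/2$. Since $\Phi_J>0$, one has $1-p_J\le2\kappa/L$. As $\zeta=\lambda^\eta/L$,
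$$d(p_J\|a)\ge p_Jg-h_b(p_J)\ge(1-\zeta/2)g.$$
By (14) and (21), $K\le1+(1-\zeta)u_Jg$. Now (17) gives $\zeta u_Jg/2\le V'+1$. This is impossible, because $\zeta u_J\ge\lambda^{11}$.

Thus either $\Phi_J\le\Sigma/2$ or $K=o(V')$. In both cases (16) yields
$$G-\Sigma\le V+o(V')-\Sigma/2. \tag{22}$$

*The number of frames.* If $\Sigma\ge\lambda^{11}$, the right side of (22) is negative. Otherwise fewer than $2\lambda^{17}$ blocks lie outside $A$. Each of them lowers $u\,d(p'\|a)$ from $ug$ by at most $\kappa+\log(el)$. So (12) and Lemma 5(ii), applied to the first $l-u_j$ blocks, give
$$B_j\ge(l-u_j)g-O(\lambda^{18}).$$

Put $x_j=u_j/l$ and $y_j=1-B_j/(lg)$. For $1\le j\le J$, the $y_j$ decrease and lie in $(0,1)$ by (21). For $1\le j<J$,
$$x_j\ge y_j-\lambda^{19}/l,\qquad0<y_{j+1}\le y_j-\gamma_jx_j(1-y_j). \tag{23}$$
Let $y^*=\alpha2^{-L-1}$. Whenever $y_j\le y^*$, (23) implies $x_j<2y_j/\alpha$. The indices $j<J$ fall into three ranges.

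1. *$y_j>y^*$.* Here $x_j\ge y_j/2$, so $y_{j+1}\le y_j-\frac\alpha2y_j(1-y_j)$. The ratio $y_j/(1-y_j)$ starts below $\kappa\lambda^7$ and is multiplied by at most $1-\alpha/4$ at each step. This range has $O(L/\alpha)=O(\lambda^{1-\eta/2})$ indices.

2. *$\lambda^{20}/l\le y_j\le y^*$.* Here $(1-1/\lambda)y_j\le x_j<2^{-L}$, so $\gamma_j=1-\zeta$. Then $y_{j+1}\le(\zeta+1/\lambda+y^*)y_j\le3\zeta y_j$. This range has at most $1+\lambda/\log\frac1{3\zeta}$ indices.

3. *$y_j<\lambda^{20}/l$.* Here $u_j\le\lambda^{21}$ and $K_{j+1}\ge\alpha u_j/4$. By Lemma 5(i), the frame lasts at least $\alpha u_j/(4\kappa)$ blocks. This range has $O(\kappa\log\lambda/\alpha)=O(\lambda^\eta)$ indices.

Altogether,
$$J\le\frac{1+o(1)}{1-2\eta}\cdot\frac{\lambda}{\log\lambda}.$$
Since $\theta+\kappa=\lambda+O(\log\lambda)$, substituting into $V$, (22) and (15) proves the lemma. $\square$
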